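\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[authoryear,round]{natbib}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newcommand{\tr}{\mathsf T}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Op}{O_{\mathrm p}}
\newcommand{\hA}{\widehat A}
\newcommand{\hq}{\widehat q}
\newcommand{\hR}{\widehat R}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Robust Market Interventions Below the Spectral Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
How much must an authority learn about demand before it can tax and subsidize an oligopoly with predictable results? Galeotti, Golub, Goyal, Talam\`as and Tamuz obtain two dollars of market surplus per dollar spent, with high probability, when demand is locally linear, own-price effects are recoverable, and some eigenvalues of the Slutsky matrix dominate the norm of the observation noise. With $n$ products and independent errors, those eigenvalues must grow faster than $\sqrt n$. We show that they need only diverge, and that this is best possible. The intervention recovers no eigenvector, attains the minimax rate, and works for nonlinear demand whose curvature is restricted but never observed. The assumption on own-price effects can be weakened, but without it no gain in surplus can be guaranteed.
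\end{abstract}

\maketitle

\section{Introduction}

Firms that sell complements set prices too high, and an authority that can tax and subsidize their sales can create surplus. In a market with $n$ products, however, the effect of a subsidy depends on about $n^2$ demand derivatives, each of which is measured badly. When can the authority nevertheless be confident about the outcome?

\citet{GGGTT}, henceforth GGGTT, give a sufficient condition that they call \emph{significant structure}. Status quo quantities must load on eigenvectors of the normalized Slutsky matrix whose eigenvalues exceed some $b(n)\to\infty$ in magnitude, and the observation noise must have operator norm $o(b(n))$. Those eigenvectors can then be recovered by the theorem of \citet{DK}. Subsidizing along them returns two dollars of market surplus per dollar spent, which under linear demand is the most that is possible without harming consumers. The result also assumes local linearity and uniformly consistent estimates of own-price effects. GGGTT leave nonlinear demand open, and state their belief that the assumption on own-price effects can be relaxed.

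Our main result, Theorem~\ref{thm:main}, contains theirs and shows that recovering eigenvectors is unnecessary. In its simplest form, our rule subsidizes in proportion to the observed matrix of demand slopes multiplied by the observed markups. Its surplus effects depend on the noise only through a few weighted averages of the errors. With independent errors of constant size these averages stay bounded, although the operator norm grows like $\sqrt n$. The requirement $b(n)/\sqrt n\to\infty$ therefore becomes $b(n)\to\infty$. The same argument covers nonlinear demand, with no need to estimate curvature.

We then ask whether anything more can be had. With Gaussian errors of standard deviation $\tau$, the condition $b(n)/(1+\tau)\to\infty$ is necessary as well as sufficient, and our error bound has the optimal order. If own-price effects are observed with a fixed error, however small, then significant structure does not guarantee \emph{any} increase in total surplus. Finally, the threshold $\sqrt n$ keeps a role: below it, successful interventions must combine large taxes with large subsidies, and we determine how large.

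\subsection{Structure of the paper}
Section~\ref{sec:model} sets out the model, and Section~\ref{sec:example} presents the idea in an example. Section~\ref{sec:tool} develops the price theory that we use. Section~\ref{sec:main} states the main result. Section~\ref{sec:limits} gives the converses, together with a state-by-state criterion for worst-case noise. Section~\ref{sec:conclusion} says what remains open. Longer proofs are in the appendices.

\subsection{Related literature}
The model, the notion of robustness, the two-for-one benchmark and the use of two-block economies as test cases all come from GGGTT. We follow the numbering of their 2026 revision, and we know of no later strengthening of their main theorem.

The paper belongs to the literature on targeting in networks \citep{GGG}. When the network is imperfectly known, \citet{PO}, \citet{BP} and \citet{KN} obtain nearly optimal interventions by approximating the network or its leading eigenvector. The degree-based rule of Brown and Patange is the closest in form to ours, but there degrees serve as an estimate of that eigenvector. Our intervention can be almost orthogonal to it.

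The threshold for spectral recovery is well understood \citep{BGN}. It is also known that a spike correlated with a given vector can be \emph{detected} far below the threshold by summing entries; see, for example, the discussion of biased spikes in \citet{CL}. We use the same kind of averaging, but for a decision whose payoff involves the inverse of the unknown matrix.

The dependence of pass-through on curvature is classical \citep{BuP,WF}, and \citet{Koh} gives a recent multiproduct treatment. Our pass-through equation is standard, and our stability condition is a local form of the monotonicity condition of \citet{Rosen}. The lower bounds use Le Cam's two-point method \citep{Tsybakov} and an information argument in the spirit of \citet{RZ}.

\section{Framework}\label{sec:model}

\subsection{Demand and supply}
Finitely many households with quasilinear, strictly concave utilities buy $n$ products. Market demand $q(p)$ is twice continuously differentiable. Firm $i$ sets $p_i$ to maximize $(p_i-c_i+\sigma_i)q_i(p)$, where $\sigma_i$ is a per-unit subsidy, or a tax if negative. At the status quo $\sigma=0$, equilibrium prices are $p^0$, household $h$ buys $q^h\ge0$, and $q=\sum_hq^h\neq0$. Define, at $p^0$,
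\[
D_{ij}=\frac{\partial q_i}{\partial p_j},\qquad \Gamma=\diag(-D),\qquad K_{ij}=(p_i^0-c_i)\frac{\partial^2q_i}{\partial p_i\,\partial p_j}.
\]
The Slutsky matrix $D$ is symmetric and negative semidefinite. We call $K$ the \emph{curvature matrix}. The local linearity assumption of GGGTT gives $K=0$, and we refer to this case as \emph{linear demand}.

A \emph{state} $\theta$ lists $D$, $K$ and the $q^h$. An \emph{environment} specifies, for each $n$, a set of states and a distribution of signals in each state. We keep Assumptions 1 and 3 of GGGTT.

\begin{assumption}\label{as:basic}
For small $\sigma$ there is a locally unique equilibrium, continuous in $\sigma$. There are constants with $0<d_{\min}\le\Gamma_{ii}\le d_{\max}$ for all $i$, $n$ and $\theta$.
\end{assumption}

\subsection{Interventions and surpluses}
A dot denotes the derivative at the status quo in the direction $\sigma$. We write $S$ for the authority's spending, $C=\sum_hC^h$ for consumer surplus, $P$ for producer surplus, and $W=C+P-S$. The first-order conditions say that markups are $p^0-c=\Gamma^{-1}q$. Differentiating them gives $(\Gamma-D-K)\dot p=-\Gamma\sigma$.

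Change units by multiplying quantities by $\Gamma^{-1/2}$, and prices and subsidies by $\Gamma^{1/2}$. Then $-D$ becomes
\[
A=-\Gamma^{-1/2}D\,\Gamma^{-1/2},
\]
which is positive semidefinite with unit diagonal, so that $\|A\|\le n$. The matrix $K$ is transformed in the same way, and markups equal quantities. Keeping the other symbols, we have
\begin{equation}\label{eq:effects}
(I+A-K)\dot p=-\sigma,\quad \dot S=q\cdot\sigma,\quad \dot C^h=-q^h\cdot\dot p,\quad \dot P=q\cdot(\dot p+\sigma)-q^\tr A\dot p.
\end{equation}
These effects do not change if all quantities are multiplied by a constant and $\sigma$ is divided by it. Unless we say otherwise, we use these normalized units and take $\|q\|=1$.

In place of linearity we assume the following.

\begin{assumption}[Curvature]\label{as:curv}
There are a constant $\gamma\in(0,1]$ and a sequence $\chi=\chi(n)$ such that, in every state,
\[
x^\tr(I+A-K)x\ge\gamma\,x^\tr(I+A)x\ \text{ for all }x,\qquad \|(I+A)^{-1/2}K^\tr q\|\le\chi.
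\]
\end{assumption}

The first inequality says that curvature does not destabilize the pricing game. Linear demand has $\gamma=1$ and $\chi=0$. More generally, the assumption holds with $\chi$ bounded whenever $\|K\|$ is bounded and $(K+K^\tr)/2\preceq(1-\gamma)I$.

\subsection{Signals and robustness}
The authority observes estimates $\widehat D$ and $\hq$, and forms a diagonal estimate $\hG$ of $\Gamma$. It observes nothing about $K$. We symmetrize $\widehat D$ and clip the diagonal entries of $\hG$ to $[d_{\min},d_{\max}]$. In normalized units, $-\widehat D$, $\hq$ and $\hG$ become
\[
\hA=A+E,\qquad \hq=q+\varepsilon,\qquad G=\hG\Gamma^{-1}.
\]
The diagonal entries of $G$ lie in $[1/g,g]$, where $g=d_{\max}/d_{\min}$.

\begin{assumption}[Noise]\label{as:noise}
In every state, $\varepsilon$ is independent of $(E,G)$ and $\EE[\varepsilon\varepsilon^\tr]\preceq(\nu^2/n)I$ for a constant $\nu$. The sequences $e$, $\eta$ and $\xi$ satisfy $\sup_\theta\PP(\|E\|>e)\to0$ and, in every state,
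\[
\EE\big[(x^\tr Ey)^2\,\mathbf 1_{\{\|E\|\le e\}}\big]\le\eta^2\ \text{ for all fixed unit vectors }x,y,\qquad \max_i\EE(G_{ii}-1)^2\le\xi^2.
\]
\end{assumption}

The second sentence only names three measures of noise. The \emph{directional noise} $\eta$ can always be taken equal to $e$, but it is often much smaller. If the entries $E_{ij}$, $i\le j$, have mean zero, are uncorrelated, and have variance at most $\tau^2$, then
\begin{equation}\label{eq:eta}
\EE(x^\tr Ey)^2\le\tau^2\Big[\sum_{i<j}(x_iy_j+x_jy_i)^2+\sum_ix_i^2y_i^2\Big]\le2\tau^2 .
\end{equation}

A \emph{rule} maps signals to interventions. It achieves a property \emph{robustly} if the probability of the property tends to one uniformly over states. All $\Op$ and $o_{\mathrm p}$ statements are likewise uniform over states.

GGGTT say that an environment has \emph{significant structure} if, for some $b(n)\to\infty$ and $\delta>0$:
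\begin{enumerate}[({S}1)]
\item the quantity errors are i.i.d.\ with mean zero, independent of $E$, and at most of the order of $q$ in norm;\footnote{We read (S1) as the variance bound in Assumption~\ref{as:noise}. GGGTT state it as a bound in probability and then apply a law of large numbers to the squared errors. Some such reading is needed, since a mean-zero variable can equal a nonzero constant with overwhelming probability.}
\item $\|E\|=o_{\mathrm p}(b(n))$;
\item the projection of $q$ on the eigenvectors of $A$ with eigenvalue at least $b(n)$ has norm at least $\delta$.
\end{enumerate}
Their Theorem 1 assumes significant structure, linear demand, and a \emph{recoverable diagonal}, meaning $\max_i|\hG_{ii}-\Gamma_{ii}|=o_{\mathrm p}(1)$. It concludes that, for every target $s>0$, some rule has
\begin{equation}\label{eq:target}
\dot S\to s,\qquad \dot C+\dot P\to2s,\qquad \dot C\to0,\qquad \dot C^h\to0\ \text{ for each }h,
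\end{equation}
in probability, uniformly over states. We call \eqref{eq:target} the \emph{two-for-one outcome}.

\section{Illustrative example: Two ecosystems}\label{sec:example}

Products belong to two ecosystems of unequal size. They are complements within an ecosystem and substitutes across, and the authority does not know which product belongs where. Let $a=(1,\dots,1)/\sqrt n$. Demand is linear, $q=a$, and
\begin{equation}\label{eq:example}
A=(1-\lambda/n)I+\lambda uu^\tr,\qquad u\in\{\pm n^{-1/2}\}^n,\quad \tfrac14\le u\cdot a\le\tfrac34,\quad 1\le\lambda\le n/2 .
\end{equation}
The only errors are independent standard normal variables $E_{ij}=E_{ji}$, $i<j$. Since $\|E\|$ is of order $\sqrt n$, significant structure requires $\lambda/\sqrt n\to\infty$.

Now subsidize each product in proportion to its observed row sum, so that $\sigma=\hA a/(a^\tr\hA a)$. Spending is exactly one. By \eqref{eq:effects}, with $w=(I+A)^{-1}a$,
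\[
\dot C=w\cdot\sigma=\frac{w^\tr Aa+w^\tr Ea}{a^\tr Aa+a^\tr Ea}.
\]
The first term of the numerator is at most one, because $\|Aw\|\le1$. Both noise terms have variance at most two, by \eqref{eq:eta}. And $a^\tr Aa\ge\lambda/16$. Thus $\dot C=\Op(1/\lambda)$ whenever $\lambda\to\infty$. As the next section shows, $\dot P=2-2\dot C$, so the two-for-one outcome is achieved.

When $\lambda$ is much smaller than $\sqrt n$, each individual subsidy is mostly noise. This does no harm, because surplus aggregates the subsidies with weights that do not depend on the noise.

\section{A key tool: Pass-through and the markup multiplier}\label{sec:tool}

With curvature, the eigenvectors of $A$ no longer diagonalize pass-through. The following inequality takes the place of that diagonalization.

\begin{lem}\label{lem:pass}
For every intervention,
\begin{equation}\label{eq:frontier}
\dot P=2\dot S-2\dot C-(K^\tr q)\cdot\dot p .
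\end{equation}
For every vector $z$ there is a vector $w$, depending only on $z$ and the state, such that $-z\cdot\dot p=w\cdot\sigma$ for all $\sigma$, and
\[
w^\tr(I+A)w\le\gamma^{-2}\,z^\tr(I+A)^{-1}z .
\]
\end{lem}

\begin{proof}
Multiplying the price equation in \eqref{eq:effects} by $q^\tr$ gives $-q^\tr A\dot p=\dot S-\dot C-q^\tr K\dot p$, which yields \eqref{eq:frontier}. By Assumption~\ref{as:curv}, $I+A-K$ is invertible. Let $w$ solve $(I+A-K)^\tr w=z$. Then $-z\cdot\dot p=w\cdot\sigma$, and
\[
\gamma\,w^\tr(I+A)w\le w\cdot z\le\big(w^\tr(I+A)w\big)^{1/2}\big(z^\tr(I+A)^{-1}z\big)^{1/2}.\qedhere
\]
\end{proof}

With $K=0$, equation \eqref{eq:frontier} is the surplus frontier in Proposition 1 of GGGTT. We measure the strength of complementarities by a single number.

\begin{definition}
The \emph{markup multiplier} of a state is $\kappa=q^\tr Aq$. For $b\in(0,\infty]$, its \emph{capped} version is $\kappa_b=q^\tr A(I+A/b)^{-1}q$, so that $\kappa_\infty=\kappa$.
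\end{definition}

If all markups were cut by the same small proportion, $\kappa$ would be the gain in total surplus per dollar of margin given up on existing sales. It equals one for independent products. Capping replaces each eigenvalue $\lambda$ by $\lambda/(1+\lambda/b)\le\min\{\lambda,b\}$. Under (S3),
\begin{equation}\label{eq:S3}
\kappa\ge\delta^2b(n)\qquad\text{and}\qquad\kappa_{b(n)}\ge\delta^2b(n)/2 .
\end{equation}

\section{Main result}\label{sec:main}

For a cap $b\in(0,\infty]$ and a spending target $s$, the rule $\mathcal R_b$ sets, in the original units,
\begin{equation}\label{eq:rule}
\sigma=s\,\frac{T\hq}{\hq^\tr T\hq},\qquad T=-\hG^{-1}\widehat D\,\big(\hG-\widehat D/b\big)^{-1}.
\end{equation}
It sets $\sigma=0$ if this expression is undefined. The rule commutes with our changes of units. With $b=\infty$ it is the rule of Section~\ref{sec:example}. A finite $b$ is a ridge-type regularization, which limits the influence of very large eigenvalues.

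\begin{thm}\label{thm:main}
Consider an environment satisfying Assumptions \ref{as:basic}--\ref{as:noise}. Let $b=b(n)\in(0,\infty]$, and suppose that $\kappa_b\ge k=k(n)>0$ in every state. Put
\[
\rho=\frac{1+\xi\sqrt{\min\{b,n\}}}{\sqrt k}+\frac{\eta+e\xi+e^2/b}{k}.
\]
If $\rho\to0$, then for every fixed $s>0$ the rule $\mathcal R_b$ satisfies:
\begin{enumerate}[(i)]
\item $\dot S=s+\Op(\rho)$;
\item $\dot C=\Op(\rho)$ and $\big(\sum_h(\dot C^h)^2\big)^{1/2}=\Op(\rho)$, whatever the number of households;
\item $\dot P=2s+\Op\big((1+\chi)\rho\big)$.
\end{enumerate}
In particular, the rule robustly achieves the two-for-one outcome if $(1+\chi)\rho\to0$.
\end{thm}

A finite cap recovers and extends the theorem of GGGTT. In both corollaries below we maintain Assumptions \ref{as:basic}--\ref{as:noise}.

\begin{cor}\label{cor:old}
Suppose that the environment has significant structure, that $\chi$ is bounded, and that each own-price effect is estimated consistently:
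\[
\sup_\theta\max_i\PP\big(|\hG_{ii}-\Gamma_{ii}|>\epsilon\big)\to0\quad\text{for every }\epsilon>0 .
\]
Then $\mathcal R_{b(n)}$ robustly achieves the two-for-one outcome.
\end{cor}

\begin{proof}
By (S2) we can take $\eta=e=o(b)$. Since $G$ is bounded, we can take $\xi\to0$. With $k=\delta^2b/2$ from \eqref{eq:S3}, we get $\rho=O(b^{-1/2}+\xi+e/b)\to0$.
\end{proof}

An infinite cap removes (S2) when errors are uncorrelated.

\begin{cor}\label{cor:new}
Suppose that $\kappa\ge k$ in every state.
\begin{enumerate}[(a)]
\item Let own-price effects be known, and let the $E_{ij}$, $i\le j$, be uncorrelated with mean zero and variance at most $\tau^2=\tau(n)^2$. If $k/(1+\tau)\to\infty$, Theorem~\ref{thm:main} applies to $\mathcal R_\infty$ with $\rho=O(k^{-1/2}+\tau/k)$.
\item Let the $E_{ij}$, $i\le j$, be independent, mean zero and uniformly bounded, and let each $\hG_{ii}$ have mean squared error $O(1/n)$. This is the case in the sampling procedure of GGGTT (their Appendix D.1). If $k\to\infty$, Theorem~\ref{thm:main} applies to $\mathcal R_\infty$ with $\rho=O(k^{-1/2})$.
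\end{enumerate}
\end{cor}

\begin{proof}
In (a), take $\xi=0$, $\eta=\sqrt2\,\tau$ by \eqref{eq:eta}, and $e=n^2\tau$ by Markov's inequality. In (b), $\eta=O(1)$ and $\xi=O(n^{-1/2})$. A symmetric matrix with independent, centered, uniformly bounded entries has norm at most a constant times $\sqrt n$, with probability tending to one \citep[Corollary 4.4.8]{Vershynin}. So $e=O(\sqrt n)$ and $e\xi=O(1)$.
\end{proof}

By \eqref{eq:S3}, under that sampling procedure the two-for-one outcome follows from (S1) and (S3) alone, for \emph{any} $b(n)\to\infty$. It survives curvature as large as $\chi=o(\sqrt{b(n)})$.

\subsection{Sketch of the proof}
Take $b=\infty$, and suppose that quantities and own-price effects are known. Then $\sigma=s(Aq+Eq)/(\kappa+q^\tr Eq)$. By Lemma~\ref{lem:pass}, every term that we want to vanish has the form $w\cdot\sigma$ for a deterministic $w$ with $w^\tr(I+A)w$ under control. The Cauchy--Schwarz inequality gives $|w^\tr Aq|\le(w^\tr Aw)^{1/2}\sqrt\kappa$, and $w^\tr Eq$ is of order $\eta\|w\|$. Dividing by $\kappa$ gives the error $\kappa^{-1/2}+\eta/\kappa$.

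Quantity errors matter little because $A$ has trace $n$, so that $\varepsilon^\tr A\varepsilon$ is bounded in expectation. Errors in own-price effects are more dangerous, since the largest eigenvalue amplifies them. The cap limits this amplification, at the price of the second-order term $e^2/b$. Appendix~\ref{app:main} gives the details.

\section{The limits of robust interventions}\label{sec:limits}

In this section $n$ is even and $s=1$. The \emph{loss} of an intervention is
\[
\ell=\max\{|\dot S-1|,\ |\dot C|,\ |\dot P-2|\}.
\]
The proofs omitted here are in Appendix~\ref{app:limits}.

\subsection{The rate is optimal}
Each source of error in Theorem~\ref{thm:main} imposes the corresponding loss on every rule.

\begin{thm}\label{thm:lower}
Let $1\le k\le n/256$. In each of the following cases there is a set of at most two states, with $\kappa\ge k$, such that every rule has $\ell\ge10^{-4}\min\{1,r\}$ with probability at least $1/4$ in one of them. Demand is linear except in (d), and there is no noise other than that specified.
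\begin{enumerate}[(a)]
\item The off-diagonal errors are independent $N(0,\tau^2)$, and $r=\tau/k$. Here the states have $\Gamma=I$ and satisfy (S3) with $b(n)=k$ and $\delta=1/3$.
\item The quantity errors are independent $N(0,1/n)$, and $r=1/\sqrt k$. Here too $\Gamma=I$.
\item The own-price effects are observed with $|G_{ii}-1|\le\xi$, and $r=\xi\sqrt{n/k}$.
\item Assumption~\ref{as:curv} holds with $\gamma=1/2$ and a given $\chi$, and $r=\chi/\sqrt k$.
\end{enumerate}
\end{thm}

Additional noise cannot help the authority. So with linear demand, known own-price effects, and the errors in (a) and (b), the minimax loss over the states with $\kappa\ge k$ is of order $\min\{1,k^{-1/2}+\tau/k\}$. The rule $\mathcal R_\infty$ attains this order whenever it tends to zero. Part (d) shows that the restriction $\chi=o(\sqrt k)$ is needed. We also obtain the exact replacement for (S2).

\begin{cor}\label{cor:iff}
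Let $1\le b(n)\le n/256$. Consider all states with linear demand and $\Gamma=I$ that satisfy (S3) with $\delta=1/3$. Let the only errors be independent $N(0,\tau(n)^2)$ errors off the diagonal. The two-for-one outcome can be achieved robustly if and only if
\[
\frac{b(n)}{1+\tau(n)}\to\infty .
\]
\end{cor}

\begin{proof}
Sufficiency follows from Corollary~\ref{cor:new}(a) and \eqref{eq:S3}. If the ratio does not diverge, then along a subsequence either $\tau/b$ is bounded away from zero or $b$ is bounded. In the first case apply Theorem~\ref{thm:lower}(a). In the second, the class contains a state with $Aq=bq$ (see Appendix~\ref{app:lower}), where every intervention has $\dot C=\dot S/(1+b)$.
\end{proof}

By comparison, (S2) in this setting requires $b(n)/(\tau(n)\sqrt n)\to\infty$.

\subsection{Own-price effects must be learned}
Corollary~\ref{cor:old} relaxes the recoverable diagonal from uniform to product-by-product consistency. Consistency cannot be dropped, even if the authority only wants some gain in total surplus.

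\begin{prop}\label{prop:diag}
Fix any $y\in(0,1/2]$. There is an environment with linear demand and significant structure, in which quantities and cross-price effects are observed exactly and each own-price effect is observed with error $\pm y$, such that every rule has $\PP(\dot W>0)\le1/2$ in some state, for all large $n$.
\end{prop}

The construction has two states that generate the same signal, and every intervention has exactly opposite effects on total surplus in the two.

\subsection{What the spectral threshold governs}
In the example of Section~\ref{sec:example} we have $\|Aa\|\le1+\lambda$ and $\EE\|Ea\|^2\le n$. So for $\lambda\to\infty$ our rule has $\|\sigma\|=\Op(1+\sqrt n/\lambda)$. Below the threshold, gross taxes and subsidies are large relative to net spending. This is unavoidable.

\begin{prop}\label{prop:size}
Consider the states \eqref{eq:example}, with $n$ large and $\lambda$ known. For every rule there is a state in which the event
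\[
\ell\le1/20\quad\text{and}\quad\|\sigma\|\le\sqrt n/(8\lambda)
\]
has probability at most $1/4$.
\end{prop}

\subsection{Worst-case noise: A criterion for each state}
Suppose that the authority knows only that $\|E\|\le e$. We can then locate the boundary state by state, for states in which no product's quantity is far above the others'. The relevant statistic is $\|Aq\|$. It is at least $\delta b(n)$ under (S3), but it can be large even if $\delta\to0$ and $\kappa$ is bounded.

\begin{thm}\label{thm:worst}
Let demand be linear, let quantities and own-price effects be known, and let $e\ge1$.
\begin{enumerate}[(i)]
\item If $\|E\|\le e<\|Aq\|$, then the intervention $\sigma=\hA^2q/\|\hA q\|^2$ has
\[
\ell\le\frac{4e}{\|\hA q\|}\le\frac{4e}{\|Aq\|-e}.
\]
\item If $\max_iq_i^2\le Q/n$ and $128\,Q\,(1+\|Aq\|)\le e$, then there is a state $(A',q)$ with $\|A'-A\|\le e$ in which every intervention has $\dot C=\dot S/2$.
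\end{enumerate}
\end{thm}

Thus the authority can certify the two-for-one outcome from its signal when $\|Aq\|/e$ is large. When $(1+\|Aq\|)/e$ is small, even a signal that happens to equal $A$ is consistent with a state in which that outcome is infeasible.

\begin{proof}[Proof of part (i)]
We have $\dot S=q^\tr\hA^2q/\|\hA q\|^2=1$. With $w=(I+A)^{-1}q$, both $\|w\|$ and $\|Aw\|$ are at most one. Hence
\[
|\dot C|=\frac{|(\hA w)\cdot(\hA q)|}{\|\hA q\|^2}\le\frac{1+e}{\|\hA q\|}.
\]
By \eqref{eq:frontier}, $\ell=2|\dot C|$.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

Three limitations should be kept in mind. First, for independent errors our converse is a minimax statement about classes of states. We do not determine which states with bounded $\kappa$ admit robust interventions, and Theorem~\ref{thm:lower} treats the sources of error one at a time rather than jointly. Second, the results are asymptotic and $k$ scales with $\delta^2$. In the simulation of GGGTT, where $\delta\approx0.05$ and $n=256$, the multiplier is below one and Theorem~\ref{thm:main} is silent. Third, like theirs, our analysis is first order in the intervention. Proposition~\ref{prop:size} shows that below the spectral threshold a given bound on the size of subsidies supports less net spending.

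\appendix

\section{Proof of Theorem \ref{thm:main}}\label{app:main}

We work in normalized units, with $1/\infty=0$. Constants depend only on $g$, $\nu$, $\gamma$ and $s$. Put
\[
\beta=\min\{b,n\},\qquad \zeta=\xi\sqrt\beta,\qquad M=\eta+e\xi+e^2/b,\qquad \Delta=I-G .
\]
The definition of $\rho$ gives
\begin{equation}\label{eq:scales}
1+\zeta\le\rho\sqrt{\kappa_b},\qquad M\le\rho\,\kappa_b .
\end{equation}
For fixed $y$ we have $\EE\|\Delta y\|^2\le\xi^2\|y\|^2$. Since $k\le\kappa_b\le b$, we also have $(e/b)^2\le\rho\to0$. We may therefore assume that $e/b\le1/(2g)$.

Let $\Omega=\{\|E\|\le e\}$, and define
\begin{align*}
R_0&=(I+A/b)^{-1},& R&=(G+A/b)^{-1},& \hR&=(G+\hA/b)^{-1},\\
T_0&=AR_0,& T_G&=G^{-1}AR,& T&=G^{-1}\hA\hR .
\end{align*}
The last matrix is the one in \eqref{eq:rule}. We have $\|R_0\|\le1$ and $\|R\|\le g$. On $\Omega$, the matrix $\hR$ exists and $\|\hR\|\le2g$. The resolvent identity gives
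\begin{equation}\label{eq:res}
R=R_0+R\Delta R_0,\qquad \hR=R_0+\hR(\Delta-E/b)R_0,\qquad \hR=R-RE\hR/b .
\end{equation}
Using the first of these with $G^{-1}-I=G^{-1}\Delta$, and the third with $I-AR/b=GR$, we obtain
\begin{equation}\label{eq:ident}
T_G-T_0=G^{-1}\Delta T_0+T_G\Delta R_0,\qquad T-T_G=RE\hR .
\end{equation}

Let $f(x)=x/(1+x/b)$, so that $0\le f(x)\le\min\{x,b\}$ for $x\ge0$. Then $T_0=f(A)$ and $T_G=G^{-1/2}f(G^{-1/2}AG^{-1/2})G^{-1/2}$. Hence
\[
0\preceq T_0\preceq A,\qquad 0\preceq T_G\preceq G^{-1}AG^{-1},\qquad \|T_0\|\le\beta,\qquad \|T_G\|\le g^2\beta .
\]
We use the seminorms $|y|_0=(y^\tr T_0y)^{1/2}$ and $|y|_G=(y^\tr T_Gy)^{1/2}$. Note that $|q|_0^2=\kappa_b$.

\begin{lem}[Matrix errors]\label{lem:matrix}
For fixed $x$ and $y$,
\[
\EE\big[(x^\tr(T-T_G)y)^2\,\mathbf 1_\Omega\big]\le16g^4M^2\|x\|^2\|y\|^2 .
\]
The same bound holds conditionally on $\varepsilon$ when $x$ and $y$ are functions of $\varepsilon$.
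\end{lem}

\begin{proof}
Take $\|x\|=\|y\|=1$. By \eqref{eq:res} and \eqref{eq:ident},
\[
x^\tr(T-T_G)y=(R_0x)^\tr E(R_0y)+(R_0x)^\tr E\hR(\Delta-E/b)R_0y+(R\Delta R_0x)^\tr E\hR y .
\]
The vectors $R_0x$ and $R_0y$ are deterministic, with norm at most one. On $\Omega$, the three terms therefore have $L^2$ norms at most $\eta$, $2ge(\xi+e/b)$ and $2g^2e\xi$. The sum of these is at most $4g^2M$. The last claim holds because $\varepsilon$ is independent of $(E,G)$.
\end{proof}

\begin{lem}[Diagonal and quantity errors]\label{lem:diag}
For fixed $y$,
\[
\EE\big(|y|_G-|y|_0\big)^2\le4g^2\zeta^2\|y\|^2,\qquad \EE|y|_G^2\le8g^2(1+\zeta)^2\,y^\tr(I+A)y .
\]
Moreover, $\EE|\varepsilon|_G^2\le g^2\nu^2$.
\end{lem}

\begin{proof}
We have $\|T_0y\|\le\sqrt\beta\,|y|_0$ and $\|T_Gy\|\le g\sqrt\beta\,|y|_G$. By \eqref{eq:ident},
\[
\big||y|_G^2-|y|_0^2\big|\le g\sqrt\beta\,\big(\|\Delta y\|\,|y|_0+|y|_G\,\|\Delta R_0y\|\big).
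\]
It follows that $\big||y|_G-|y|_0\big|\le g\sqrt\beta\,(\|\Delta y\|+\|\Delta R_0y\|)$, which gives the first bound. The second follows from the first and $|y|_0^2\le y^\tr Ay$. For the third, independence and the unit diagonal of $A$ give
\[
\EE|\varepsilon|_G^2\le(\nu^2/n)\,\EE\operatorname{tr}(G^{-1}AG^{-1})\le g^2\nu^2 .\qedhere
\]
\end{proof}

\emph{Spending.} By Lemma~\ref{lem:diag} and \eqref{eq:scales}, both $|q|_G$ and $|\hq|_G$ equal $\sqrt{\kappa_b}\,(1+\Op(\rho))$. Also $|q^\tr T_G\varepsilon|\le|q|_G|\varepsilon|_G=\Op(\rho\kappa_b)$. Since $\EE\|\hq\|^2\le2+2\nu^2$ and $\PP(\Omega)\to1$, Lemma~\ref{lem:matrix} shows that $q^\tr(T-T_G)\hq$ and $\hq^\tr(T-T_G)\hq$ are $\Op(M)=\Op(\rho\kappa_b)$. Therefore
\begin{equation}\label{eq:denominator}
q^\tr T\hq=\kappa_b(1+\Op(\rho)),\qquad \hq^\tr T\hq=\kappa_b(1+\Op(\rho)).
\end{equation}
Spending is $s$ times the ratio of these two numbers, which proves (i).

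\emph{Surpluses.} Let $(z_j)$ be any finite family of deterministic vectors with $\sum_jz_j^\tr(I+A)^{-1}z_j\le1$. Let $(w_j)$ be the vectors given by Lemma~\ref{lem:pass}, so that $\sum_jw_j^\tr(I+A)w_j\le\gamma^{-2}$. By the Cauchy--Schwarz inequality, Lemma~\ref{lem:diag} and Markov's inequality,
\[
\sum_j(w_j^\tr T_G\hq)^2\le|\hq|_G^2\sum_j|w_j|_G^2=\Op\big(\kappa_b(1+\zeta)^2\big).
\]
Summing the bound of Lemma~\ref{lem:matrix} over $j$ gives $\sum_j(w_j^\tr(T-T_G)\hq)^2=\Op(M^2)$. By \eqref{eq:scales}, both sums are $\Op(\rho^2\kappa_b^2)$. Dividing by the denominator in \eqref{eq:denominator}, we get
\[
\Big(\sum_j(z_j\cdot\dot p)^2\Big)^{1/2}=\Op(\rho),
\]
uniformly over such families.

Apply this to the single vector $q$, and then to the family $(q^h)$. The latter is allowed because the $q^h$ are nonnegative, so that $\sum_h\|q^h\|^2\le\|q\|^2=1$. This proves (ii). Finally, apply it to $K^\tr q/(1+\chi)$ and use \eqref{eq:frontier} to obtain (iii). \qed

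\section{Proofs for Section \ref{sec:limits}}\label{app:limits}

\subsection{Two-block economies}\label{app:blocks}
Here we use the original units and write $B=-D$. Split the products into two blocks of size $m=n/2$. Let $a=(1,\dots,1)/\sqrt n$, and let $u$ equal $n^{-1/2}$ on the first block and $-n^{-1/2}$ on the second. Vectors and operators on $V=\operatorname{span}\{a,u\}$ are written in the basis $(a,u)$. For $|y|\le1/2$, let $\Gamma_y$ be diagonal, with entries $1+y$ on the first block and $1-y$ on the second. It acts on $V$ as $\left(\begin{smallmatrix}1&y\\y&1\end{smallmatrix}\right)$.

Let $N$ be a symmetric operator on $V$, and let $N_{jl}$ be its entries in the basis of normalized block indicators. Define an $n\times n$ matrix $\widetilde N$ with zero diagonal, off-diagonal entries $N_{jj}/(m-1)$ within block $j$, and entries $N_{12}/m$ across blocks. Then $\widetilde N$ acts as $N$ on $V$. It acts as $-N_{jj}/(m-1)$ on vectors supported on block $j$ that sum to zero. Its Frobenius norm satisfies $\|\widetilde N\|_F^2\le2\|N\|_F^2$.

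If $n\ge8$ and $\|N\|\le n/8$, the matrix $B=\Gamma_y+\widetilde N$ is therefore positive definite as soon as it is so on $V$. Its diagonal is $\Gamma_y$. For positive $q\in V$, take demand $q-B(p-p^0)$ and costs $p^0-\Gamma_y^{-1}q$, with $p^0$ large. This is an economy with one quadratic household that satisfies Assumption~\ref{as:basic}. With $w=(\Gamma_y+B)^{-1}q\in V$ and $\mu=\Gamma_y^{-1}q$,
\begin{equation}\label{eq:block}
\dot C=(\Gamma_yw)\cdot\sigma,\qquad \dot W=\dot S-\dot C=(Bw)\cdot\sigma,\qquad \kappa=\frac{\mu^\tr B\mu}{\mu\cdot q}.
\end{equation}
Only $\sigma_a=\sigma\cdot a$ and $\sigma_u=\sigma\cdot u$ matter.

\subsection{Proof of Theorem \ref{thm:lower}}\label{app:lower}
Suppose that no intervention has loss below $L$ in both of two states, and that their signal distributions are within total variation distance $1/2$. Then the probabilities of $\{\ell\ge L\}$ in the two states sum to at least $1/2$, so one of them is at least $1/4$. By Pinsker's inequality, a Kullback--Leibler divergence of at most $1/2$ suffices.

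\smallskip
\emph{Part (a).} Take $y=0$, $q=a$, $\lambda=4k$ and $N_t=\lambda z_tz_t^\tr$, where $z_t=ta+u$ and $t\in[1/2,1]$. Then $\|N_t\|\le8k$ and $\kappa=1+\lambda t^2\ge k$. The eigenvector $z_t$ has eigenvalue above $k$, and the projection of $q$ on it has norm $t/\sqrt{1+t^2}>1/3$.

Put $\vartheta_t=1/(2/\lambda+1+t^2)\ge2/5$. On $V$ we have $(I+B)^{-1}=(I-\vartheta_tz_tz_t^\tr)/2$, so
\[
\frac{2\dot C_t}{\vartheta_t\,t}=\Big(1+\frac2\lambda\Big)\frac{\sigma_a}{t}-\sigma_u .
\]
Use the states $t=1$ and $t=1-\omega$, where $\omega=\min\{1/2,\tau/(8\lambda)\}$. Suppose that both losses are below $L\le1/2$. Then $\sigma_a=\dot S>1/2$. Subtracting the two equations gives $\omega\sigma_a\le10(|\dot C_1|+|\dot C_{1-\omega}|)$, and so $L>\omega/40$.

Since $\|N_1-N_{1-\omega}\|_F\le3\lambda\omega$, the divergence between the signals is at most $(3\lambda\omega)^2/(2\tau^2)<1/2$. Finally, $\omega/40\ge\min\{1,\tau/k\}/1280$.

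\smallskip
\emph{Parts (b) and (c).} Take $\lambda=n/8$, $N=\lambda uu^\tr$ and $q=a+tu$, with $0<t\le1/2$. On $V$ we have $\Gamma_y+B=\left(\begin{smallmatrix}2&2y\\2y&2+\lambda\end{smallmatrix}\right)$, and \eqref{eq:block} gives
\[
\dot S-2\dot C=\frac{\lambda\,(t-y)\,\sigma_u}{\lambda+2-2y^2},\qquad
\kappa=1+\frac{\lambda(t-y)^2}{(1-y^2)(1+t^2-2ty)}\ge\frac{\lambda(t-y)^2}{2}.
\]
Let $t_0=8\sqrt{k/n}\le1/2$. Then $\kappa\ge k$ whenever $t-y\ge t_0/2$.

Consider two such states with the same $y^2$, whose values of $t-y$ have ratio at most $1-\omega$. The values of $\dot S-2\dot C$ have the same ratio. If both losses are below $L\le1/3$, both values lie within $3L$ of one. Thus $1-3L<(1-\omega)(1+3L)$, and so $L>\omega/6$.

For (b), take $y=0$ and $t\in\{t_0,\ t_0-n^{-1/2}\}$. The divergence between the signals is $1/2$, and $\omega=1/(8\sqrt k)$.

For (c), take $t=t_0$ and $y=\pm\min\{\xi,t_0\}/2$. In both states let the authority observe $-\widehat D=I+\widetilde N$ and $\hG=I$. Then $|G_{ii}-1|\le2|y|\le\xi$, and we may take $\omega=|y|/t_0\ge\min\{1,\xi\sqrt{n/k}\}/16$.

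\smallskip
\emph{Part (d).} Take $y=0$, $q=a$ and $N=(k-1)aa^\tr$, so that $Aq=kq$. Let $K=-t(A-I)$, where $t=\min\{1/2,\chi/\sqrt k\}$. Then
\[
I+A-K=(1-t)I+(1+t)A,\qquad \|(I+A)^{-1/2}K^\tr q\|\le t\sqrt k ,
\]
so Assumption~\ref{as:curv} holds with $\gamma=1/2$. By \eqref{eq:effects} and \eqref{eq:frontier}, every intervention has
\[
2\dot S-\dot P=\frac{2+t(k-1)}{k+1+t(k-1)}\,\dot S .
\]
The fraction is at least $2t/3$. If $\ell\le1/2$, the left side is at most $3\ell$ and $\dot S\ge1/2$. Hence $\ell\ge t/9$ in all cases.

It remains to show that this $K$ arises in an economy. Write $x=p-p^0$. Let $\psi$ be smooth, compactly supported and equal to one near the origin, and put
\[
v(p)=-q\cdot x+\tfrac12x^\tr Ax-\psi(x/r_0)\,\frac{\sqrt n}{2}\sum_{i\ne j}K_{ij}x_i^2x_j .
\]
The Hessian of the last term is $O(r_0)$, so $v$ is strongly convex for small $r_0$. It is then the indirect utility of the smooth, strictly concave utility $\tilde q\mapsto\min_p\{v(p)+p\cdot\tilde q\}$, and demand is $-\nabla v$.

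With costs $p^0-q$, the first-order conditions hold at $p^0$, the Slutsky matrix is $-A$, and the curvature matrix is $K$, whose diagonal is zero. The last term of $v$ vanishes on each coordinate axis and has compact support. Each firm's profit is therefore strictly concave in its own price whenever its rivals' prices are close to $p^0$ and $\sigma$ is small. As $I+A-K$ is invertible, the implicit function theorem gives Assumption~\ref{as:basic}. \qed

\subsection{Proof of Proposition \ref{prop:diag}}
In Appendix~\ref{app:blocks}, take
\[
q=a,\qquad \lambda=n/8,\qquad \alpha=\frac{2y^2}{2+\lambda},\qquad N=\begin{pmatrix}\alpha-1&0\\0&\lambda\end{pmatrix}.
\]
The two states have diagonals $\Gamma_y$ and $\Gamma_{-y}$. In both, the authority observes $q$ and $-\widehat D=I+\widetilde N$.

In the first state, $B$ acts on $V$ as $\left(\begin{smallmatrix}\alpha&y\\y&1+\lambda\end{smallmatrix}\right)$. This is positive definite because $\alpha(1+\lambda)>y^2$. We compute
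\[
w=\frac{(2+\lambda,\ -2y)}{\lambda+2-2y^2},\qquad Bw=\frac{(0,\ -y\lambda)}{\lambda+2-2y^2}.
\]
Replacing $y$ by $-y$ reverses $Bw$. By \eqref{eq:block}, every intervention has opposite values of $\dot W$ in the two states. Since the signals coincide, the events $\{\dot W>0\}$ have probabilities summing to at most one.

We check significant structure. On $V$ we have $B=\lambda uu^\tr+O(1)$. By Weyl's inequality, the eigenvalues of $A$ on $V$ are $\lambda/(1-y^2)+O(1)$ and $O(1)$. By \eqref{eq:block}, $\kappa=\lambda y^2/(1-y^2)+O(1)$. The squared projection of the normalized unit quantity vector on the top eigenvector therefore tends to $y^2$. So (S3) holds for large $n$, with $b(n)=n/16$ and $\delta=y/2$. Conditions (S1) and (S2) hold because $\varepsilon=0$ and $\|E\|$ is bounded. \qed

\subsection{Proof of Proposition \ref{prop:size}}
In the state \eqref{eq:example},
\[
(2-\lambda/n)\,\dot C=\dot S-\vartheta\,(u\cdot a)(u\cdot\sigma),\qquad \vartheta=\frac{\lambda}{2-\lambda/n+\lambda}\in(0,1).
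\]
If $\ell\le1/20$, then $(u\cdot a)(u\cdot\sigma)\ge0.85$. So $u\cdot\sigma\ge1.13$, while $a\cdot\sigma\le1.05$. The event in the proposition thus implies
\[
\mathcal F=\big\{(u-a/2)\cdot\sigma\ge1/2,\ \ \|\sigma\|\le\sqrt n/(8\lambda)\big\}.
\]

Draw the signs of $u$ independently, each positive with probability $3/4$, so that $\EE u=a/2$. Let $\PP_1$ be the resulting joint law of $(u,\hA)$. Let $\PP_0$ be the law under which $\hA=I+E$ is independent of $u$. Under $\PP_0$, the intervention is independent of $u$, and Hoeffding's inequality gives $\PP_0(\mathcal F)\le\exp(-8\lambda^2)$. Also
\[
\mathrm{KL}(\PP_1\|\PP_0)=\binom n2\frac{\lambda^2}{2n^2}\le\frac{\lambda^2}4 .
\]
The data-processing inequality gives $\PP_1(\mathcal F)\log(1/\PP_0(\mathcal F))\le\mathrm{KL}(\PP_1\|\PP_0)+\log2\le\lambda^2$. Hence $\PP_1(\mathcal F)\le1/8$.

For large $n$, the constraint $1/4\le u\cdot a\le3/4$ holds with probability at least $1/2$. So in some state satisfying it, $\mathcal F$ has probability at most $1/4$. \qed

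\subsection{Proof of part (ii) of Theorem \ref{thm:worst}}
Let $x=\|Aq\|$ and $t=64Q(1+x)$, and note that $Q\ge1$. We construct a positive definite $A'$ with unit diagonal, $A'q=q$ and $\|A'-A\|\le2t$. Then $(I+A')^{-1}q=q/2$, which proves the claim. If $t\ge n$, take $A'=I$. Assume from now on that $t<n$.

Put
\[
F=tA(A+tI)^{-1},\qquad Z=A-F=FA/t,\qquad \Pi=I-qq^\tr,\qquad f_i=F_{ii}.
\]
Then $0\preceq Z\preceq A$ and $\|F\|\le t$. Since $\|A\|\le n$, we have $\frac{t}{2n}A\preceq F\preceq A$. Thus $t/(2n)\le f_i\le1$, and
\[
q_i^2\le\frac{2Qf_i}{t}=\frac{f_i}{32(1+x)} .
\]
From $(F^2)_{ii}\le tf_i$ we get $|(Zq)_i|\le x\sqrt{f_i/t}$. Therefore
\[
2|q_i(Zq)_i|\le\frac{2\sqrt{2Q}\,xf_i}{t}\le\frac{f_i}{16},\qquad q_i^2(q^\tr Zq+1)\le\frac{f_i}{32}.
\]
It follows that the numbers
\[
r_i:=1-(\Pi Z\Pi)_{ii}-q_i^2=f_i+2q_i(Zq)_i-q_i^2(q^\tr Zq+1)
\]
lie in $[3f_i/4,\,2]$.

We now look for a diagonal matrix $Y$ with $(\Pi Y\Pi)_{ii}=r_i$, that is,
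\[
Y_{ii}-2q_i^2Y_{ii}+q_i^2\sum_jq_j^2Y_{jj}=r_i .
\]
In the maximum norm, the linear map on the left differs from the identity by at most $3\max_iq_i^2<1/2$. So a solution exists, and $\|Y\|\le4$. The equation then gives $Y_{ii}\ge r_i-12q_i^2\ge3f_i/8>0$.

Set $A'=\Pi(Z+Y)\Pi+qq^\tr$. This matrix is positive definite, has unit diagonal, and satisfies $A'q=q$. Finally,
\[
\|A'-A\|\le\|\Pi A\Pi-A\|+\|F\|+\|Y\|+1\le3x+t+5\le2t .
\]
\qed

\end{document}
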